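# Tachyon Condensation of Brane Stacks on the Elliptic Curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which stacks of $B$-type branes on the cubic curve can be produced by topological tachyon condensation of two intersecting stacks. The charges, multiplicities and open-string moduli are arbitrary. Conservation of $RR$ charge and of total position is necessary, but not sufficient. We show that the tachyons with a prescribed condensate correspond to sheaves on plane curves with assigned multiple points on the cubic. This leads to a necessary and sufficient condensation rule, which can be checked with the Euclidean algorithm and a sequence of Cremona transformations. The rule extends to any number of stacks. It also covers bound states at threshold, exactly when no subsystem obeys the conservation laws by itself, and up to degeneration in general.

## 1. Introduction

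### 1.1 Motivation and overview

Charges add under tachyon condensation, but a $B$-type brane carries much more information than its charge. It depends on open-string moduli, and it may or may not split into smaller branes. Given two branes $P$ and $Q$, one would therefore like to know exactly which branes $R$ can appear when a tachyon between them is switched on.

Govindarajan, Jockers, Lerche and Warner [1] studied this question on the cubic curve $\Sigma$ by means of matrix factorizations. They condensed pairs of the elementary $2\times2$ and $3\times3$ factorizations, found how the moduli combine, and built the rank two factorizations in this way. Factorizations of higher rank were investigated later [2,3]. These works construct branes. They do not determine the possible condensates when $P$ and $Q$ are stacks, so that the tachyon is a matrix in Chan–Paton space.

In terms of sheaves, the question is whether three given objects fit into an exact triangle. Ballico and Russo showed that *some* exact sequence of semistable bundles exists for suitably ordered slopes [4]. When $P$ and $Q$ are both stable, the condensates label the symplectic leaves of the Feigin–Odesskii bracket [5]. They were classified by Chirvasitu [6], including those that are not semistable. Beyond this, the strongest result that we know is also due to Chirvasitu [7]. It says that the obvious conditions on ranks, slopes and determinants suffice if one of the outer bundles is stable and the other two bundles are semistable with automorphism groups of minimal dimension. This excludes coincident branes, and it excludes the case in which $P$ and $Q$ are both composite.

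The purpose of the present paper is to remove these restrictions. For three arbitrary stacks we show that $R$ is a condensate of $P$ and $Q$ if and only if their constituents can be divided into clusters, each of which conserves charge and position and passes a simple test on integers. This is Theorem 1. We also describe all the tachyons that produce a given condensate, in Theorem 2.

The method is to lift the branes to a blow-up of the plane in which $\Sigma$ is anticanonical. Several of the ingredients are known. Rains solved problems of Deligne–Simpson type for difference equations by studying curves disjoint from an anticanonical curve [8]. Our analysis of such curves follows Nagata and Harbourne [9,10]. The exceptional collection that we use is of the kind found in [11,12]. Filtrations of the zero object with polystable factors, which let us treat several stacks at once, have recently been studied under the name of boomerangs [13], and their moduli spaces have been related there to del Pezzo surfaces. Our surfaces are blow-ups in arbitrarily many points, and our concern is to decide, for all multiplicities and all moduli, when a solution exists. The answer resembles Crawley-Boevey's criterion for products of conjugacy classes [14].

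The plan of the paper is as follows. In the rest of this section we recall the facts about branes on $\Sigma$ that we need, and explain the main idea in an example. Section 2 states the condensation rule. In Section 3 we construct the surface and lift the branes to it. Section 4 translates tachyons into curves and proves the rule. Section 5 contains applications. The facts about curves on rational surfaces are derived in Appendix A.

### 1.2 Recapitulation: BPS branes on the elliptic curve $\Sigma$

Let $\Sigma\subset\mathbb P^2$ be a smooth complex cubic with origin $o$. Graded matrix factorizations of its equation form a category equivalent to $D^b(\Sigma)$ [15], and we work with the latter. A tachyon is an element $\Psi\in\mathrm{Ext}^1(P,Q)$, and its condensate $R$ is defined by the triangle

$$Q\longrightarrow R\longrightarrow P\overset{\Psi}{\longrightarrow}Q[1].\tag{1.1}$$

The equivariant factorizations of [1] identify even shifts. This makes no difference here, because the tachyons between two intersecting BPS branes lie in a single degree.

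An object $X$ has a *charge* $v(X)=(r,c_1)\in\mathbb Z^2$ and a *position* $\zeta(X)=\det X\otimes\mathcal O(-c_1o)\in\mathrm{Pic}^0\Sigma\cong\Sigma$. Together they determine its class in $K_0(\Sigma)$. We use the following standard facts [16,17,18].

A *BPS brane* is a shift of a semistable sheaf. Its phase $\varphi$ is a real lift of $\frac1\pi\arg(-c_1+ir)$, normalized so that $\mathcal O_p$ has phase $1$ and the shift $[1]$ adds $1$. A stable brane has primitive charge and is determined by its phase and position. An autoequivalence identifies the BPS branes of any given phase with the sheaves of finite length.

For a stable $A$, the twist

$$T_A(B)=\mathrm{Cone}\big(\mathrm{Hom}^\bullet(A,B)\otimes A\to B\big)$$

is an autoequivalence, and $T_{\mathcal O_p}$ is the tensor product with $\mathcal O(p)$. The twists $T_{\mathcal O}$ and $T_{\mathcal O_o}$ generate the action of $SL(2,\mathbb Z)$ on charges, and they fix every K-theory class of charge zero. Translations and flat line bundles shift $\zeta(X)$ by an arbitrary linear function of $v(X)$. All these functors preserve stability and the order of phases.

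A *stack* is a direct sum of stable branes of the same phase. A general BPS brane may also contain bound states at threshold. Its part built from a given stable brane $S$ is described by a nilpotent operator $t$, and we call the numbers

$$n_j=\dim\ker t^j-\dim\ker t^{j-1},\qquad n_1\ge n_2\ge\cdots,\tag{1.2}$$

the *multiplicities* of $S$. Thus $S^{\oplus3}$ has the single multiplicity $3$, while the indecomposable bound state of three copies has multiplicities $1,1,1$. Multiplicities add under direct sums.

A brane $X'$ is a *degeneration* of $X$ if it has the same stable factors, and for each $S$ the partial sums of its multiplicities are at least those of $X$. By the usual description of closures of nilpotent orbits, this is equivalent to saying that each $S$-part of $X'$ has a filtration with successive quotients $S^{\oplus n_1},S^{\oplus n_2},\dots$, where the $n_j$ belong to $X$. A stack has no degeneration other than itself.

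### 1.3 An example of tachyon condensation

Take two stacks of $n$ branes,

$$Q=\bigoplus_i\mathcal O(-p_i),\qquad P=\bigoplus_j\mathcal O(q_j)\otimes\mathcal O_\Sigma(-1)[1],$$

with $p_i\neq q_j$. Their elementary charges form a lattice basis, so up to duality these are two stacks of the short-diagonal branes of [1]. A tachyon is a matrix $(t_{ij}\ell_{ij})$, where the $t_{ij}$ are constants and $\ell_{ij}$ is the equation of the line through $p_i$ and $q_j$. If its determinant does not vanish identically on $\Sigma$, the condensate consists of $n$ $D0$-branes. They sit at the remaining intersection points of $\Sigma$ with the plane curve

$$\det(t_{ij}\ell_{ij})=0.\tag{1.3}$$

If $a$ of the points $p_i$ coincide, then $a$ rows vanish at that point, and the curve has multiplicity at least $a$ there. The same holds for the $q_j$, and for identical $D0$-branes in the condensate. So the condensation requires a curve of degree $n$ with assigned multiple points. For instance, if $n=2$ and $p_1=p_2$, the conic must break into two lines. This fixes the positions of both $D0$-branes, and not only their sum.

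We will find such a curve for arbitrary charges, and show that its existence is also sufficient.

## 2. The condensation rule

### 2.1 Configurations of branes

It is convenient to treat $Q$, $P$ and the anti-brane of $R$ on an equal footing. A *configuration* is a sequence $X=(X_1,\dots,X_k)$ of BPS branes, not all zero, with phases

$$\varphi_1<\varphi_2<\dots<\varphi_k<\varphi_1+2.$$

Direct sums and degenerations are taken phase by phase. We say that $X$ *annihilates* if there is a tower

$$0=U_0\to U_1\to\dots\to U_k=0,\qquad \mathrm{Cone}(U_{a-1}\to U_a)\cong X_a.\tag{2.1}$$

This means that successive condensation of $X_1,\dots,X_{k-1}$ can produce $X_k[-1]$.

Two BPS branes with non-parallel charges admit a tachyon (1.1) only if $\varphi(Q)<\varphi(P)<\varphi(Q)+1$. The phase of a BPS condensate then lies strictly between these two. Hence $R$ is a condensate of $P$ and $Q$ precisely when the configuration $(Q,P,R[1])$ annihilates.

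We list the contents of $X$ as pairs $(S_i,n_i)$, $i=1,\dots,N$, in order of increasing phase. A stable brane appears once for each of its non-zero multiplicities (1.2), in consecutive places and in that order. Put $v_i=v(S_i)$ and $\zeta_i=\zeta(S_i)$. A configuration that annihilates must be *neutral*:

$$\sum_i n_iv_i=0,\qquad \sum_i n_i\zeta_i=0.\tag{2.2}$$

We call a neutral configuration *minimal* if no proper non-empty part of its stable factors, counted with repetition, is neutral. A neutral triple $(Q,P,R[1])$ is automatically minimal if one of its three members is stable.

### 2.2 The plane class and the Cremona test

The charges $(1,0)$, $(0,1)$ and $(-1,-1)$ divide the charge plane into three cones. Subdivide these repeatedly, splitting a cone spanned by $w',w''$ along $w=w'+w''$. Every other primitive vector occurs exactly once as such a $w$. Define

$$h(r,c_1)=\max(0,-r,-c_1),\qquad 
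f_w(v)=\begin{cases}\min(x,y)&\text{if } v=xw'+yw'',\ x,y\ge0,\\ 0&\text{otherwise.}\end{cases}$$

For fixed $v$, only finitely many $f_w(v)$ are non-zero. They are the numbers subtracted in the Euclidean algorithm for the coordinates of $v$ in its original cone.

The *plane class* of a neutral configuration is

$$\beta=(d;\,\{m_w\},\,\{n_i\}),\qquad d=\sum_i n_i\,h(v_i),\qquad m_w=\sum_i n_i\,f_w(v_i).\tag{2.3}$$

One should read $d$ as the degree of a plane curve, and the other entries as its multiplicities at points of $\Sigma$. We will see that these entries add up to $3d$. Their order is irrelevant, and zeros may be added or dropped.

The *Cremona test* for such a class $(d;m_1,m_2,\dots)$ runs as follows.

1. Arrange the multiplicities in decreasing order, and put $\kappa=m_1+m_2+m_3-d$.
2. If $\kappa\le0$, or if the class is $(1;1,1,1)$, it passes.
3. Otherwise subtract $\kappa$ from $d,m_1,m_2,m_3$. If a negative entry appears, the class fails. If not, return to step 1.

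The degree drops in every round, so the test ends after at most $d$ rounds. A class that passes will be called *admissible*, and so will a neutral configuration with such a plane class. This property depends only on charges and multiplicities.

### 2.3 Statement of the rule

**Theorem 1.** *Let $X$ be a configuration.*

*(a) If every $X_a$ is a stack, then $X$ annihilates if and only if it is a direct sum of neutral, admissible configurations.*

*(b) If $X$ is minimal, with any bound states at threshold, then $X$ annihilates if and only if it is admissible.*

*(c) In general, some degeneration of $X$ annihilates if and only if some degeneration of $X$ is a direct sum of neutral, admissible configurations.*

In (a), a direct sum decomposition is just a division of the constituents into clusters, so there are finitely many cases to check. The moduli enter only through the relations (2.2) for these clusters.

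## 3. Lifting the branes to a rational surface

Throughout this section and the next, $X$ is a neutral configuration.

### 3.1 The surface

Carry out finitely many of the subdivisions of Section 2.2, at least three, so that all the $v_i$ occur as rays. After inserting zero branes into $X$, we may label the rays counterclockwise as $w_1,\dots,w_k$, with $w_a$ belonging to the phase $\varphi_a$. Let $I_a$ be the set of indices $i$ for which $S_i$ has phase $\varphi_a$. We call $I_a$ a block.

This fan defines a smooth toric blow-up of $\mathbb P^2$. Its Picard lattice has as a basis the line class $H$ and the total exceptional classes $F_w$, one for each subdivision. The boundary classes $B_a$ satisfy

$$w_{a-1}+w_{a+1}=-B_a^2\,w_a,\qquad H=\sum_a h(w_a)B_a,\qquad F_w=\sum_a f_w(w_a)B_a.\tag{3.1}$$

The numbers $N_a=\gamma\cdot B_a$ identify this lattice with the integer solutions of $\sum_a N_aw_a=0$.

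Adjoin one more exceptional class $E_i$ for each $i=1,\dots,N$, and call the resulting lattice $\Gamma$. Put

$$D_a=B_a-\sum_{i\in I_a}E_i,\qquad -K=\sum_aD_a=3H-\sum_wF_w-\sum_iE_i,$$

and let $\Lambda\subset\Gamma$ be the orthogonal complement of all the $D_a$. By the previous paragraph, the map $\gamma\mapsto(\gamma\cdot E_i)_i$ identifies $\Lambda$ with the lattice of integer relations among the $v_i$. By (3.1), the relation $(n_i)$ corresponds to

$$\beta=dH-\sum_wm_wF_w-\sum_in_iE_i,$$

with the coefficients (2.3). In particular $K\cdot\beta=0$, so the multiplicities add up to $3d$ and $d>0$.

Any homomorphism $\rho:\Gamma\to\mathrm{Pic}\,\Sigma$ with $\deg\rho(\gamma)=-K\cdot\gamma$ defines a surface $Y$. One embeds $\Sigma$ in the plane by $\rho(H)$, and blows up the points $\rho(F_w)$ and then the points $p_i=\rho(E_i)$, always on the strict transform of $\Sigma$. Then $\mathrm{Pic}\,Y=\Gamma$, the curve $\Sigma$ is anticanonical, and $\rho$ is the restriction map. We choose $\rho$ so that

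$$\rho(\gamma)=\sum_i(\gamma\cdot E_i)\,\zeta_i\quad\text{for }\gamma\in\Lambda,\qquad\quad \rho(\gamma)\neq0\quad\text{for }\gamma\notin\Lambda.\tag{3.2}$$

This is possible because $\Gamma/\Lambda$ is free. The homomorphisms obeying the first condition form a torsor under the abelian variety $\mathrm{Hom}(\Gamma/\Lambda,\Sigma)$, and the second condition removes only countably many proper closed subsets. No genericity is imposed on the moduli $\zeta_i$ themselves.

There are two immediate consequences. First, every curve disjoint from $\Sigma$ has its class in $\Lambda$. Second, the blown-up points are distinct, except that $p_i=p_j$ when $S_i\cong S_j$. Indeed, the only differences of two exceptional basis classes that lie in $\Lambda$ are the $E_i-E_j$ within one block.

When $S_i\cong S_{i+1}$, the class $E_i-E_{i+1}$ is a smooth rational curve disjoint from $\Sigma$. We call it a *chain curve*. The chain curves are the only irreducible curves of degree zero that are disjoint from $\Sigma$, and there are none if $X$ consists of stacks. The symbol $E_i$ will also denote the total exceptional divisor.

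### 3.2 An exceptional collection

Put $L_1=\mathcal O_Y$ and $L_{a+1}=L_a(D_a)$, and let $\mathcal E_a$ be the sequence of sheaves $\mathcal O_{E_i}$ with $i\in I_a$. We claim that

$$(L_1,\mathcal E_1,L_2,\mathcal E_2,\dots,L_k,\mathcal E_k)\tag{3.3}$$

is a full exceptional collection on $Y$.

Start from $(\mathcal O,\mathcal O(H),\mathcal O(2H))$ on the plane, and blow up one point at a time. If $e$ is the new exceptional curve, the pull-back of a full exceptional collection, followed by $\mathcal O_e$, is again such a collection [19]. For a pulled-back line bundle $L$, the sequence $0\to L(-e)\to L\to\mathcal O_e\to0$ lets us replace an adjacent pair $(L,\mathcal O_e)$ by either $(\mathcal O_e,L(-e))$ or $(L(-e),L)$.

For $e=F_w$, move $\mathcal O_e$ to the left using the first replacement. Finish with the second replacement, applied to the line bundle that lies between the two boundary classes $B',B''$ being separated. In the cyclic list of differences of consecutive line bundles, $B',B''$ is then replaced by $B'-e,\,e,\,B''-e$, exactly as in the toric blow-up. Once all the $F_w$ are treated, we can start the cycle at any ray, by repeatedly removing the first bundle $L$ and appending $L(-K)$. An overall twist makes the first bundle trivial.

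For $e=E_i$ with $i\in I_a$, use only the first replacement, and stop when $\mathcal O_e$ has passed $L_{a+1}$. (For $a=k$ no move is needed.) The sheaves of other blocks met on the way have disjoint support, so they can simply be exchanged with $\mathcal O_e$. The effect is to subtract $e$ from the $a$-th difference. This proves the claim.

We need the standard properties of the dual collection [20]. Write (3.3) as $C_1,C_2,\dots$. Let $\mathbb L_C$ be the left mutation, defined by the same formula as a twist, and put $C_j^\vee=\mathbb L_{C_1}\cdots\mathbb L_{C_{j-1}}C_j$. These objects are exceptional, and

$$\mathrm{Hom}^\bullet(C_l,C_j^\vee)=\delta_{lj}\,\mathbb C,\qquad \mathrm{Hom}^\bullet(C_l^\vee,C_j^\vee)=0\quad(l<j).\tag{3.4}$$

Every object $\mathcal F\in D^b(Y)$ is the top of a functorial tower, starting from zero, whose successive cones are

$$\mathrm{Hom}^\bullet(C_j,\mathcal F)\otimes C_j^\vee.\tag{3.5}$$

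For $C_j=\mathcal O_{E_i}$ we write $\widetilde S_i=C_j^\vee[-1]$. These objects will be the lifts of the branes $S_i$.

### 3.3 Restriction to $\Sigma$

A vertical bar will denote derived restriction to $\Sigma$. For any objects $U,V$ on $Y$,

$$\mathrm{Hom}^\bullet(V,U)=0\quad\Longrightarrow\quad\mathrm{Hom}^\bullet(U,V)\cong\mathrm{Hom}^\bullet(U|,V|).\tag{3.6}$$

Indeed, the restriction of $V$ is the cone of $V\otimes K\to V$, and $\mathrm{Hom}^\bullet(U,V\otimes K)$ vanishes by Serre duality.

It follows that each mutation in the definition of $C_j^\vee$ restricts to the corresponding twist. The sheaf $\mathcal O_{E_i}$ restricts to $\mathcal O_{p_i}$, whose twist is the tensor product with $\mathcal O(p_i)$. The twist by a line bundle is conjugate to $T_{\mathcal O}$ by the tensor product with that bundle. So the line bundles appearing between two consecutive factors $T_{\mathcal O}$ combine into $D_a+\sum_{i\in I_a}E_i=B_a$. For $i\in I_a$ we obtain

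$$\widetilde S_i|\cong\Phi_a(\mathcal O_{p_i})[-1],\qquad \Phi_1=T_{\mathcal O},\qquad\Phi_{a+1}=\Phi_a\circ\big(\otimes\rho(B_a)\big)\circ T_{\mathcal O}.\tag{3.7}$$

In particular, $\widetilde S_i|$ is stable.

**Lemma 1.** *There is an autoequivalence $\Theta$ of $D^b(\Sigma)$ such that $\Theta(\widetilde S_i|)\cong S_i$ for all $i$.*

*Proof.* We first match charges and phases. We have $T_{\mathcal O}(\mathcal O_p)=\mathcal O(-p)[1]$ and $T_{\mathcal O}^{-1}(\mathcal O_p)=\mathcal O(p)$. Hence $\Phi_a^{-1}$ sends the three objects $\Phi_{a-1}(\mathcal O_p)$, $\Phi_a(\mathcal O_p)$, $\Phi_{a+1}(\mathcal O_p)$ to

$$\mathcal O(p),\qquad\mathcal O_p,\qquad\big(\rho(B_a)\otimes\mathcal O(-p)\big)[1].$$

Since $\deg\rho(B_a)=B_a^2+2$, their charges are $(1,1)$, $(0,1)$ and $(-1,-B_a^2-1)$. So the charges of the objects $\Phi_a(\mathcal O_p)[-1]$ obey the recursion in (3.1). Moreover, consecutive charges form an oriented basis, and consecutive phases increase by less than $1$. The $w_a$ and $\varphi_a$ have the same properties. We can therefore find a product $\Theta_0$ of the twists $T_{\mathcal O}^{\pm1}$, $T_{\mathcal O_o}^{\pm1}$ and an even shift that gives these objects the charges $w_a$ and the phases $\varphi_a$.

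It remains to match the positions. For $\gamma\in\Lambda$, let $x\in K_0(Y)$ be the class with rank zero, $c_1(x)=\gamma$ and $\chi(x)=0$. Riemann–Roch gives $\chi(L_a,x)=0$ and $\chi(\mathcal O_{E_i},x)=-\gamma\cdot E_i$. By (3.5),

$$x=\sum_i(\gamma\cdot E_i)\,[\widetilde S_i].$$

The restriction $x|$ has charge zero and position $\rho(\gamma)$, and it is fixed by $\Theta_0$. Comparing with (3.2), we find

$$\sum_i(\gamma\cdot E_i)\,\big(\zeta_i-\zeta(\Theta_0\widetilde S_i|)\big)=0\qquad\text{for all }\gamma\in\Lambda.$$

Thus the errors in position satisfy every relation that the charges $v_i$ satisfy. Since $\Sigma$ is a divisible group, they are the values at the $v_i$ of a homomorphism $\mathbb Z^2\to\Sigma$. A translation and a flat line bundle remove them. Stable branes with equal phase and position are isomorphic, which completes the proof. ∎

Replacing $X$ by $\Theta^{-1}X$, we assume from now on that $\widetilde S_i|=S_i$.

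## 4. Tachyon condensation and curves

We say that a class on $Y$ is *realized* if it contains an effective divisor disjoint from $\Sigma$. The main step in the proof of Theorem 1 is the following.

**Proposition 1.** *Some degeneration of $X$ annihilates if and only if $\beta$ is realized. If $\beta$ is realized by a divisor containing no chain curve, then $X$ itself annihilates.*

We prove the two directions in turn.

### 4.1 From tachyons to curves

Suppose that a degeneration of $X$ annihilates. Using the filtrations of Section 1.2 and the octahedral axiom, refine (2.1) to a tower $0=U_0\to\dots\to U_N=0$ with successive cones $S_i^{\oplus n_i}$.

This tower lifts to $Y$ one step at a time. Suppose that $U_{i-1}$ is the restriction of an object $\mathcal F_{i-1}$ built from $\widetilde S_1,\dots,\widetilde S_{i-1}$. Then $\mathrm{Hom}^\bullet(\mathcal F_{i-1},\widetilde S_i)=0$ by (3.4). So, by (3.6), the tachyon $S_i^{\oplus n_i}\to U_{i-1}[1]$ has a unique lift, and its condensate $\mathcal F_i$ restricts to $U_i$. At the end we have an object $\mathcal F=\mathcal F_N$ with

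$$\mathcal F|=0,\qquad\mathrm{Hom}^\bullet(L_a,\mathcal F)=0,\qquad\mathrm{Hom}^\bullet(\mathcal O_{E_i},\mathcal F)=\mathbb C^{n_i}[-1].\tag{4.1}$$

We claim that any such $\mathcal F$ is a sheaf of pure dimension one, with $c_1(\mathcal F)=\beta$.

By the first condition, the support of $\mathcal F$ is disjoint from $\Sigma$, and so has dimension at most one. The hypercohomology spectral sequence therefore degenerates. As $L_1=\mathcal O_Y$, each cohomology sheaf $\mathcal H^q$ of $\mathcal F$ has vanishing cohomology. In particular it has no subsheaf of finite length. Its class $\gamma_q=c_1(\mathcal H^q)$ is represented by an effective divisor disjoint from $\Sigma$, so $\gamma_q\in\Lambda$.

Next consider the spectral sequence

$$\mathrm{Ext}^p(\mathcal O_{E_i},\mathcal H^q)\ \Longrightarrow\ \mathrm{Hom}^{p+q}(\mathcal O_{E_i},\mathcal F).$$

Only $p=0,1,2$ occur, so the terms with $p=1$ survive. By (4.1) they vanish for $q\neq0$. For such $q$,

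$$\gamma_q\cdot E_i=-\chi(\mathcal O_{E_i},\mathcal H^q)\le0\qquad\text{for all }i.$$

On the other hand, $\Sigma+\sum_iE_i$ is the pull-back of the irreducible curve $\Sigma$ from the surface in which only the points $\rho(F_w)$ are blown up. The support of $\mathcal H^q$ does not contain $\Sigma$, so the projection formula gives

$$\sum_i\gamma_q\cdot E_i=\gamma_q\cdot\Big(\Sigma+\sum_iE_i\Big)\ge0.$$

Hence all $\gamma_q\cdot E_i$ vanish. Since $\gamma_q\in\Lambda$, this gives $\gamma_q=0$, and therefore $\mathcal H^q=0$.

So $\mathcal F=\mathcal H^0$. Its class lies in $\Lambda$ and satisfies $\gamma_0\cdot E_i=n_i$, so it equals $\beta$. The support of $\mathcal F$, counted with multiplicity, realizes $\beta$.

### 4.2 From curves to tachyons

Conversely, suppose that $\beta$ is realized by

$$\sum_l G_l+Z,\tag{4.2}$$

where the $G_l$ are integral curves of positive degree, possibly repeated, and $Z$ is a sum of chain curves.

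Each $G_l$ has its class in $\Lambda$, so every $L_a$ has degree zero on it. Let $g_l$ be the genus of its normalization. A general line bundle of degree $g_l-1$ on the normalization has no cohomology after twisting by any of the $L_a^{-1}$, since this only requires it to avoid finitely many translates of the theta divisor. For $g_l=0$ one takes $\mathcal O(-1)$. Let $\mathcal F$ be the direct sum of the direct images of these line bundles. Then $\mathcal F|=0$ and $\mathrm{Hom}^\bullet(L_a,\mathcal F)=0$.

No $G_l$ is contained in an exceptional divisor, so $\mathcal F\to\mathcal F(E_i)$ is injective with a cokernel of finite length. Thus $\mathrm{Hom}^\bullet(\mathcal O_{E_i},\mathcal F)$ is concentrated in degree one, where it equals

$$V_i=H^0\big(\mathcal F(E_i)/\mathcal F\big),\qquad\dim V_i=n_i'=\sum_lG_l\cdot E_i.\tag{4.3}$$

The tower (3.5) of $\mathcal F$ therefore has the cones $V_i\otimes\widetilde S_i$. Restrict it to $\Sigma$ and group the steps by blocks. We obtain a configuration $X'$ that annihilates, and in which $X_a'$ is filtered by the $S_i^{\oplus n_i'}$ with $i\in I_a$.

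Let $z_i\ge0$ be the coefficient of $E_i-E_{i+1}$ in $Z$, taken to be zero if this is not a chain curve. Then

$$n_i=n_i'-z_i+z_{i-1}.\tag{4.4}$$

Along each run of equal $S_i$, the partial sums of the $n_i'$ are thus at least those of the $n_i$, and the totals agree. The $j$-th step of the filtration is annihilated by $t^j$. Hence $X'$ is a degeneration of $X$.

Now suppose that $Z=0$, so that $n_i'=n_i$. We must show that $X'\cong X$. Let $S_i\cong S_{i+1}$. By (3.6), $\mathrm{Ext}^1(\widetilde S_{i+1},\widetilde S_i)=\mathbb C$. So the piece $\mathcal G$ of the tower formed by these two steps is described by a linear map $t_i:V_{i+1}\to V_i$. On $\Sigma$, this is the map induced by $t$ between successive quotients of the filtration.

The surjection $\mathcal O_{E_i}\to\mathcal O_{E_{i+1}}$ induces a map

$$\mathrm{Ext}^1(\mathcal O_{E_{i+1}},\mathcal F)\longrightarrow\mathrm{Ext}^1(\mathcal O_{E_i},\mathcal F).$$

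By (4.3) it comes from the inclusion $\mathcal F(E_{i+1})\subset\mathcal F(E_i)$, so it is injective. By (3.4) it does not change if $\mathcal F$ is replaced by $\mathcal G$. If $t_i$ had a kernel, then $\widetilde S_{i+1}$ would be a direct summand of $\mathcal G$, and (3.4) would contradict this injectivity. So all the $t_i$ are injective. The filtration is then the one by the kernels of the powers of $t$, and $X'$ has the same multiplicities as $X$. This proves Proposition 1.

### 4.3 Proof of the condensation rule

We use the following lemma, which is proved in Appendix A.

**Lemma 2.** *(i) An admissible class $\gamma$ with $\rho(\gamma)=0$ is realized. (ii) The class of an integral curve of positive degree that is disjoint from $\Sigma$ is admissible.*

**Parts (a) and (c).** If $X$ is neutral and admissible, then $\rho(\beta)=0$ by (2.2) and (3.2). Lemma 2(i) and Proposition 1 show that a degeneration of $X$ annihilates. The direct sum of towers (2.1) is again such a tower. This proves the "if" part of (c).

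Conversely, suppose that a degeneration of $X$ annihilates, and write $\beta$ as in (4.2). The numbers $G_l\cdot E_i$ are non-negative. They are non-increasing along each run of equal $S_i$, because $G_l$ meets the chain curves non-negatively. So they are the multiplicities of a configuration $X^{(l)}$. The class of $G_l$ lies in $\Lambda$ and restricts trivially to $\Sigma$. Hence $X^{(l)}$ is neutral, and its plane class is the class of $G_l$. It is admissible by Lemma 2(ii). By (4.4), the direct sum of the $X^{(l)}$ is a degeneration of $X$. This proves (c). Part (a) follows, because stacks have no proper degenerations and their summands are stacks.

**Part (b).** Let $X$ be minimal. If $X$ annihilates, or if it is admissible, then $\beta$ is realized. We will show that it is then realized by an integral curve. Both implications in (b) follow from this, by Lemma 2(ii) and the last statement of Proposition 1.

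Choose (4.2) with the number of chain curves in $Z$, counted with multiplicity, as small as possible. Each $G_l$ determines a non-empty neutral part of the stable factors of $X$. By minimality of $X$ there is only one such curve, $G$.

Suppose that $Z\neq0$. We build up $G+Z$ from $G$ by adding one chain curve at a time. If the current divisor is $\Delta=G+Z-Z'$ with $Z'\neq0$, then

$$\Delta\cdot Z'=\beta\cdot Z'-Z'^2>0.$$

Here we used that $\beta\cdot(E_i-E_{i+1})=n_i-n_{i+1}\ge0$ on chain curves, and that the chain curves span a negative definite lattice. So $Z'$ contains a chain curve $\alpha$ with $\Delta\cdot\alpha>0$, and we add it. The sequence

$$0\to\mathcal O_\alpha(-\Delta)\to\mathcal O_{\Delta+\alpha}\to\mathcal O_\Delta\to0$$

shows that the property $h^0(\mathcal O_\Delta)=1$, which holds for $G$, is preserved.

Let $\alpha$ now be the last curve added. Since $H^1(\mathcal O_Y)=0$, we conclude that $H^1(\mathcal O_Y(\alpha-\beta))=0$. By Serre duality, $H^1(\mathcal O_Y(\beta-\Sigma-\alpha))=0$. So sections of $\mathcal O(\beta)$ can be prescribed freely on the disjoint curves $\Sigma$ and $\alpha$. Since $\beta\cdot\alpha\ge0$, the curve $\alpha$ is not a fixed component of $|\beta|$. A general member of $|\beta|$ is therefore disjoint from $\Sigma$ and contains fewer chain curves than $G+Z$. This contradicts our choice, so $Z=0$. The proof of Theorem 1 is complete. ∎

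### 4.4 The moduli space of tachyons

The same construction describes all the tachyons with a given condensate.

**Theorem 2.** *Let $X=(Q,P,R[1])$ be a neutral configuration of three non-zero stacks, with $\varphi(Q)<\varphi(P)<\varphi(Q)+1$. The tachyons $\Psi\in\mathrm{Ext}^1(P,Q)$ with condensate $R$, taken modulo $\mathrm{Aut}\,P\times\mathrm{Aut}\,Q$, are in bijection with the isomorphism classes of pure one-dimensional sheaves $\mathcal F$ on $Y$ such that*

$$c_1(\mathcal F)=\beta,\qquad\mathrm{supp}\,\mathcal F\cap\Sigma=\emptyset,\qquad H^\bullet(\mathcal F\otimes L_a^{-1})=0\ \text{ for all }a.$$

*Proof.* Each $E_i$ is now irreducible and meets $\Sigma$. So it does not lie in the support of such a sheaf, and (4.3) applies. Together with Section 4.1, this shows that these sheaves are exactly the objects satisfying (4.1).

Within a block, the $S_i$ are pairwise non-isomorphic. By (3.4) and (3.6), their lifts are mutually orthogonal exceptional objects. Hence the three stacks have lifts with the same automorphism groups.

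Given $\Psi$, lift it and form its condensate on $Y$. An isomorphism between $R$ and the condensate on $\Sigma$ lifts uniquely, and gives the last step of a tower for an object $\mathcal F$ satisfying (4.1). Two such isomorphisms differ by an automorphism of $R$, which also lifts. So $\mathcal F$ depends, up to isomorphism, only on the orbit of $\Psi$. Conversely, the functorial tower (3.5) recovers this orbit from $\mathcal F$, and the condition $\mathcal F|=0$ says that the condensate is $R$. ∎

The toric class $\beta+\sum_in_iE_i$ belongs to a triangle whose sides are dual to the total charges of the three stacks. Its square is twice the area of that triangle, which is $\dim\mathrm{Ext}^1(P,Q)$. A smooth connected curve realizing $\beta$ therefore has genus $g$ given by

$$2g-2=\beta^2=\dim\mathrm{Ext}^1(P,Q)-\sum_in_i^2.\tag{4.5}$$

Its normal bundle is its canonical bundle, so it moves in a linear system of dimension $g$. Each smooth member contributes the complement of finitely many theta divisors in its Jacobian. Whenever such a curve exists, we thus obtain a $2g$-parameter family of gauge-inequivalent tachyons with the same condensate.

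## 5. Some examples and consequences

We label the branes of [1] by their charges at the Gepner point. Exponents in a plane class denote repeated entries.

### 5.1 Stacks of short-diagonal branes

The three $2\times2$ branes have charges $(1,0)$, $(0,1)$ and $(-1,-1)$. If each of $Q$, $P$ and $R$ contains $n$ of them, the plane class is simply $(n;\{n_i\})$, in agreement with (1.3).

For $n=1$ the class is $(1;1,1,1)$, and the rule reads $\zeta(R)=\zeta(P)+\zeta(Q)$. Up to conventions for the moduli, this is the addition law found in [1].

For $n=2$, the class $(2;1^6)$ is admissible, while $(2;2,1^4)$ is not. So two pairs of distinct branes can condense to any pair of distinct branes with the correct total position. If one pair is coincident, the system has to split into two copies of the case $n=1$, as we saw in Section 1.3.

For $n=5$, give $P$ and $Q$ the multiplicities $3,1,1$, and let $R$ consist of five distinct branes. The class is $(5;3,3,1^9)$. It has $\beta^2=-2$, so the count (4.5) suggests an isolated solution. However, the first round of the test produces a negative entry. For a minimal configuration of this type there is no solution at all.

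The answer can also depend on torsion. Let each of the three stacks consist of $b$ distinct branes, each taken twice. Let $\delta$ be the sum of the $b$ positions in $P$ and the $b$ positions in $Q$, minus the $b$ positions in $R$. Neutrality says only that $2\delta=0$. For $b=3$ the class $(6;2^9)$ is admissible, so all four values of $\delta$ allow the condensation. For $b=2$ the class $(4;2^6)$ fails. If there is no neutral cluster with $n=1$, the only possible decomposition is into two clusters of class $(2;1^6)$. The condensation then occurs for $\delta=0$, and is forbidden for the other three values.

### 5.2 Stacks of long-diagonal branes

The three $3\times3$ branes have charges $(2,1)$, $(-1,1)$ and $(-1,-2)$. On these, $h$ takes the values $0$, $1$ and $2$. Each charge has exactly two non-zero $f_w$, both equal to $1$. With $n$ branes of each kind, the plane class is

$$\beta=(3n;\,n^6,\{n_i\}).$$

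All multiplicities are at most $n$, so $\kappa\le0$ and the class is always admissible. For stacks of long-diagonal branes, the conservation laws (2.2) are therefore sufficient, however the moduli coincide.

### 5.3 A long and a short brane

Let $Q$ and $P$ be stable, with charges $(2,1)$ and $(0,1)$. There is a two-dimensional space of tachyons, and a BPS condensate has two stable factors of charge $(1,1)$. Every neutral configuration of this kind is minimal.

If $R$ is a sum of two different branes, or a bound state at threshold, the class is $(2;1^6)$. If it is a sum of two identical branes, the class is $(2;2,1^4)$. By Theorem 1(b), every pair of positions with the correct sum occurs. When the two positions coincide, the condensate is always the bound state at threshold.

### 5.4 Configurations without coincident branes

The obstructions above all involve a multiplicity greater than one. This is a general feature.

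**Corollary.** *Let $X$ be neutral, with all $n_i=1$ and with charges spanning the plane. If $X$ consists of stacks, or if it is minimal, then it annihilates.*

*Proof.* By Section 4, it suffices to realize $\beta$. Put $\bar\beta=\beta+\sum_iE_i$. On the toric surface this class is nef, since $\bar\beta\cdot B_a=|I_a|\geq0$. It has positive square, since the charges span the plane.

Apply the permutations and subtractions of the Cremona test to $\bar\beta$. The multiplicities that appear are the intersection numbers of $\bar\beta$ with Cremona transforms of exceptional classes. Such classes are effective on a general blow-up of the plane [9], and hence on every blow-up. So no negative multiplicity appears. The degree also stays positive, because $3d-\sum m_j=N$ is invariant. The reduction therefore ends with $\kappa\le0$.

Let $Y_0$ be the surface in which only the points $\rho(F_w)$ are blown up. By (3.2), no non-zero class on $Y_0$ restricts trivially to $\Sigma$. So, by Appendix A.1, each step of the reduction is just a change of marking on $Y_0$. The expansion (A.1) and the equality $\bar\beta\cdot\Sigma=N>0$ then show that $\bar\beta$ is nef on $Y_0$. Kawamata–Viehweg vanishing gives $H^1(\mathcal O_{Y_0}(\bar\beta-\Sigma))=0$.

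By neutrality, $\bar\beta$ restricts to $\mathcal O_\Sigma(\sum_i p_i)$. Hence some curve in the class $\bar\beta$ cuts out exactly the divisor $\sum_i p_i$ on $\Sigma$. Its total transform, minus $\sum_iE_i$, is effective and disjoint from $\Sigma$. ∎

The minimal case contains the existence statement of [7] quoted in the introduction. In neither case do we need one of the branes to be stable.

## 6. Summary and conclusions

We have determined when a given stack is a condensate of two intersecting stacks on the cubic curve, and more generally when a sequence of stacks with increasing phases can annihilate. The branes lift to exceptional objects on a blow-up of the plane. A condensation process then becomes a sheaf on a curve that avoids the cubic. The charges and multiplicities fix the degree and the multiple points of this curve, and the moduli enter through the group law. The resulting rule is finite and explicit, and it holds at special values of the moduli as well as at generic ones.

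The extra constraint is a restriction on how many identical branes can take part in a process with given charges. In this respect it resembles the s-rule for five-brane webs, which also has an interpretation in terms of curves on rational surfaces [21].

Two questions remain open. First, we have assumed that the condensate is BPS. For condensates containing several phases, one has to impose further vanishing conditions on the tachyons in (2.1), which we have not analyzed. Second, if a configuration contains bound states at threshold and is not minimal, Theorem 1 decides annihilation only up to degeneration. Proposition 1 gives a sufficient condition for the exact statement. A necessary and sufficient one would require control of sheaves whose support contains chain curves.

## Appendix A. Curves disjoint from the cubic

Here we prove Lemma 2, by the method of [9,10]. Let $e_1,\dots,e_M$, with $M\geq3$, be the total exceptional classes in the order of blowing up. Write $\gamma=dH-\sum_jm_je_j$. We allow any homomorphism $\rho$ of the correct degree, and denote the corresponding surface by $Y_\rho$.

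### A.1 Changes of marking

Put $\alpha_0=H-e_1-e_2-e_3$ and $\alpha_j=e_j-e_{j+1}$. Let $s_\alpha(\gamma)=\gamma+(\gamma\cdot\alpha)\alpha$ be the associated reflections. Sorting the multiplicities is achieved by the reflections in the $\alpha_j$ with $j\ge1$, and step 3 of the test is the reflection in $\alpha_0$. In every case the reflection is applied when $\gamma\cdot\alpha<0$.

For each of these classes $\alpha$ there are two possibilities.

* If $\rho(\alpha)=0$, then $\alpha$ is the class of a smooth rational curve disjoint from $\Sigma$. For $j\ge1$ this is the strict transform of the $j$-th exceptional curve. For $\alpha_0$ it is the strict transform of the line that cuts out the first three points on $\Sigma$.

* If $\rho(\alpha)\neq0$, there is an isomorphism $Y_\rho\cong Y_{\rho\circ s_\alpha}$, equal to the identity on $\Sigma$, which acts on classes by $s_\alpha$. For $j\ge1$ it interchanges the blow-ups of two distinct points. For $\alpha_0$ it is the quadratic transformation defined by the conics through the first three points. These form a non-collinear subscheme of $\Sigma$ of length three, so the transformation exists even when some of them coincide [10].

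### A.2 Reduced classes

Suppose that $m_1\ge m_2\ge\dots\ge0$ and $d\ge m_1+m_2+m_3$. With $m_{M+1}=0$,

$$\begin{aligned}\gamma={}&(d-m_1-m_2-m_3)H+(m_1-m_2)(H-e_1)+(m_2-m_3)(2H-e_1-e_2)\\&+\sum_{j\ge3}(m_j-m_{j+1})(3H-e_1-\dots-e_j).\end{aligned}\tag{A.1}$$

The first three classes are free of base points. Each of the others is the pull-back of the irreducible curve $\Sigma$ from an intermediate blow-up. So $\gamma$ meets every irreducible curve other than $\Sigma$ non-negatively.

Assume in addition that $\gamma\neq0$ and $\rho(\gamma)=0$. Then $\gamma\cdot\Sigma=0$, so $\gamma$ is nef. We claim that it is realized. It is enough to find a section of $\mathcal O(\gamma)$ that restricts to a non-zero constant on $\Sigma$.

If $\gamma^2>0$, such a section exists because $H^1(\mathcal O(\gamma-\Sigma))=0$, by Kawamata–Viehweg vanishing.

Suppose that $\gamma^2=0$. The equality $\sum_jm_j=3d$ forces $m_3>0$, and hence $d>m_1$. Using $m_j^2\le m_3m_j$ for $j\ge3$, we find

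$$\begin{aligned}\gamma^2&\ge d(d-3m_3)-m_1(m_1-m_3)-m_2(m_2-m_3)\\&\ge(d-m_1)(m_1-m_3)+(d-m_2)(m_2-m_3)\ \ge\ 0.\end{aligned}$$

Equality throughout requires $m_1=m_2=m_3=d/3$, with every other $m_j$ equal to $m_3$ or to zero. So $\gamma=cA$ for an integer $c>0$, where $A=3H-e_1-\dots-e_9$.

Work on the blow-up of the first nine points, where $A$ is the class of $\Sigma$. Let $b$ be the order of $\rho(A)$, which divides $c$. For $0<j<b$ the line bundle $\rho(jA)$ has no cohomology. The sequences

$$0\to\mathcal O((j-1)A)\to\mathcal O(jA)\to\rho(jA)\to0$$

then give $H^1(\mathcal O((b-1)A))=0$ by induction. Hence $\mathcal O(bA)$ has a section that is non-zero on $\Sigma$. The pull-back of its $(c/b)$-th power is the required section.

### A.3 Proof of Lemma 2

(i) We use induction on the number of reflections in the test, for all $\rho$ at once. If no reflection is needed, then $\gamma$ is either $\alpha_0$ or a reduced class, and it is realized by A.1 or A.2.

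Otherwise let $s_\alpha$ be the first reflection. If $\rho(\alpha)\neq0$, then $s_\alpha\gamma$ is realized on $Y_{\rho\circ s_\alpha}$ by induction. We transport the divisor back to $Y_\rho$. If $\rho(\alpha)=0$, then $s_\alpha\gamma$ is realized on $Y_\rho$ itself by induction. In this case

$$\gamma=s_\alpha\gamma+|\gamma\cdot\alpha|\,\alpha$$

is realized by adding a multiple of the curve $\alpha$.

(ii) Let $G$ be an integral curve of degree $d>0$, disjoint from $\Sigma$, with class $\gamma$. Its multiplicities are non-negative. If $d=1$, its class is $(1;1,1,1)$ after sorting, and it passes.

Let $d\ge2$, and suppose that the test calls for a reflection $s_\alpha$. If $\rho(\alpha)$ were zero, then $\alpha$ would be an irreducible curve with $G\cdot\alpha<0$. This would force $G=\alpha$, which is impossible because $d\geq2$. So the reflection is a change of marking, and $G$ has class $s_\alpha\gamma$ in the new marking.

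The new degree is non-negative. If it were zero, then $G$ would be a contracted curve disjoint from $\Sigma$, and $s_\alpha\gamma$ would be of the form $e_i-e_j$. But the reflection of such a class has degree at most one. So the new degree is positive, and the new multiplicities are again non-negative. The test therefore never produces a negative entry. Since it terminates, $\gamma$ passes. ∎
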